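\documentclass[11pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\pp}[1]{\mathbb{P}^{#1}}
\newcommand{\Ta}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\Sec}{Sec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Varieties with non-birational tangent map]{On smooth varieties
with non-birational tangent map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
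Hernandez Gomez and Russo asked whether Roth varieties are the only smooth,
linearly normal, non secant defective $n$-folds in $\pp{N}$, $N\geq 2n+1$,
such that a general point of the tangent variety lies on more than one
tangent space. We show that the answer is negative for all $n\geq 3$ and all
$N\geq 2n+1$. The counterexamples belong to a larger class of varieties, whose
tangent degree is always a square. We characterize this class by an extremal
property of linear projections, and also by the shape of the tangent variety.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

It is classically known that a general point of the tangent surface of a
non-plane curve lies on only one tangent line. The analogous statement for
surfaces is false: two tangent planes pass through a general point of the
tangent variety of the Veronese surface in $\pp5$.

In arbitrary dimension the problem is the following. Let $X\subset\pp N$ be a
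smooth non-degenerate variety of dimension $n$, and let $\Tan X$ be the union
of its embedded tangent spaces $\Ta_xX$. If $\dim\Tan X=2n$, the \emph{tangent
degree} $\tau(X)$ is the degree of the tangent map
$$\{(x,z)\in X\times\pp N : z\in\Ta_xX\}\longrightarrow\Tan X .$$
For $N\geq 2n+1$ one expects $\tau(X)=1$, and one would like to know the
exceptions.

Answering a question of Patel, Hernandez Gomez and Russo (\cite{HR}) have
recently determined the exceptions for $n=2$. They are the Veronese surface and
the Roth surfaces of degree $b(N-2)+1$, $b\geq 2$, which have $\tau=b^2$. A
\emph{Roth variety} is a smooth divisor in a cone with vertex a line over a
smooth rational normal scroll, containing the vertex. These varieties were
studied by Ilic (\cite{I}), who characterized them, in every dimension, by the
failure of ampleness of the double point divisor. In the introduction of
\cite{HR} it is asked whether the tangent degree also characterizes them in
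every dimension: \emph{if $X\subset\pp N$ is smooth, linearly normal and not
secant defective, with $n\geq3$, $N\geq 2n+1$ and $\tau(X)\geq 2$, is $X$ a
Roth variety?}

We prove in Theorem \ref{thm:examples} that the answer is negative for every
$n\geq 3$ and every $N\geq 2n+1$. We replace the vertex line by a linear space
of dimension $2k-1$, and the divisor by a subvariety of codimension $k$, where
$1\leq k\leq n-1$. We call the resulting varieties \emph{$k$-Roth varieties}.
They are fibred over $\pp1$, and their tangent degree is the square of the
degree of the fibres. Each value of $k$ gives new varieties. For surfaces only
$k=1$ is available, in agreement with \cite{HR}. Our simplest counterexample
is a threefold of degree $16$ in $\pp7$, fibred in quartic del Pezzo surfaces,
with $\tau=16$.

We also show that these varieties are the extremal cases of a general bound. If
a linear projection of a non secant defective variety has fibres of dimension
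$k$, then its centre has dimension at least $2k-1$. For smooth linearly normal
varieties, equality characterizes the $k$-Roth varieties (Theorem
\ref{thm:centre}); nothing is assumed about the image of the projection. We
deduce that, among the varieties considered in the question, the $k$-Roth
varieties are exactly those whose tangent variety is swept out by a rational
one-parameter family of $(2n-1)$-planes (Theorem \ref{thm:ruled}). The proofs
rely on the connectedness theorem of Fulton and Hansen (\cite{FH}) and on Zak's
application of it to tangent spaces (\cite{Z}). We do not know whether there
are further varieties with $\tau\geq2$; see Remark \ref{rem:open}.

The paper is organized as follows. In \S\ref{sec:foci} we count tangent spaces
by means of the foci of a one-parameter family of linear spaces, and we define
the $k$-Roth varieties. In \S\ref{sec:centre} we prove the two
characterizations. In \S\ref{sec:examples} we construct the examples.

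\subsection{Notations and conventions}

We work over $\mathbb C$, and varieties are irreducible and projective. We
write $\pp N=\mathbb P(W)$, and $\hat\Lambda\subset W$ for the vector space
corresponding to a linear space $\Lambda$. The empty set has dimension $-1$.
Throughout, $X\subset\pp N$ is a smooth non-degenerate variety of dimension
$n\geq2$. It is \emph{non-defective} if its secant variety $\Sec X$ has
dimension $2n+1$.

For a subvariety $Y\subset X$ we put $T(Y,X)=\bigcup_{y\in Y}\Ta_yX$, and we
denote by $S(Y,X)$ the join of $Y$ and $X$. We will use the following two
results.

\begin{thm}[{\cite[Ch.~I, Theorem 1.4]{Z}}]\label{thm:zak}
Either $T(Y,X)=S(Y,X)$, or $\dim T(Y,X)=\dim Y+n$ and
$\dim S(Y,X)=\dim Y+n+1$.
\end{thm}

In particular, if $T(Y,X)$ lies in a hyperplane, then it has dimension
$\dim Y+n$. Taking $Y=X$, we see that $X$ is non-defective if and only if
$\Tan X\neq\Sec X$, and that in this case $\dim\Tan X=2n$.

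\begin{thm}[\cite{FH}; see also {\cite[\S3.4]{L}}]\label{thm:fh}
If $B\subset\pp m$ is a possibly singular variety with $2\dim B>m$, then every
finite \'etale cover of $B$ is trivial.
\end{thm}

\section{The foci of a fibration and the tangent degree}\label{sec:foci}

We need only the simplest case of C.~Segre's theory of foci (\cite{S}). Let
$\{\Lambda_t\}$ be a family of linear subspaces of $\pp N$, parametrized by a
smooth curve, and fix a general $t$. If $x(u)\in\hat\Lambda_u$ is a local
section, the class of $x'(t)$ modulo $\hat\Lambda_t$ depends only on $x(t)$.
This defines the \emph{characteristic map}
$$\chi_t:\hat\Lambda_t\longrightarrow W/\hat\Lambda_t .$$
The \emph{focal locus} on $\Lambda_t$ is the linear space
$\Phi_t=\mathbb P(\ker\chi_t)$. The \emph{derived space} is the linear space
$\Lambda_t'\supset\Lambda_t$ such that $\hat\Lambda'_t/\hat\Lambda_t$ is the
image of $\chi_t$. Thus
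\begin{equation}\label{eq:derived}
\dim\Lambda'_t=2\dim\Lambda_t-\dim\Phi_t .
\end{equation}

\begin{prop}\label{prop:foci}
Let $f:X\to C$ be a morphism onto a smooth curve. Assume that its fibres $X_t$
have degree $\beta$ and lie in the members $\Lambda_t$ of a family of linear
spaces of dimension $n+k-1$, where $0\leq k\leq n-1$. Let $t\in C$ be general.
Then:
\begin{itemize}
\item[(i)] $\Ta_xX\subset\Lambda'_t$ for all $x\in X_t$;
\item[(ii)] if $\dim\Tan X=2n$, then $\dim\Phi_t\leq 2k-1$;
\item[(iii)] if $\dim\Phi_t=2k-1$, then a general point of $\Lambda'_t$ lies
on $\Ta_xX$ for exactly $\beta^2$ points $x\in X_t$.
\end{itemize}
\end{prop}

\begin{proof}
(i) The morphism $f$ is smooth along $X_t$, so there is a local section $x(u)$
of $f$ through $x$, which we lift to $W$. The space $\hat\Ta_xX$ is spanned by
$\hat\Ta_xX_t\subset\hat\Lambda_t$ and by $x'(t)\in\hat\Lambda'_t$.

(ii) By (i) we have $\dim\Lambda'_t\geq 2n-1$, and we apply \eqref{eq:derived}.

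(iii) Now $\hat\Lambda'_t$ has dimension $2n$. The spaces
$\hat\Lambda'_t/\hat\Ta_xX$ form a vector bundle $Q$ on $X_t$, of rank
$n-1=\dim X_t$, which is generated by $\hat\Lambda'_t$. A general vector of
$\hat\Lambda'_t$ gives a section of $Q$ with finitely many simple zeros, and
these are the points to be counted. So their number is $c_{n-1}(Q)$.

Let $h$ be the hyperplane class and let $\cN$ be the normal bundle of $X_t$ in
$\Lambda_t$, which has rank $k$. The spaces $\hat\Lambda_t/\hat\Ta_xX_t$ form
the bundle $\cN(-1)$. The spaces $\hat\Ta_xX/\hat\Ta_xX_t$ form the bundle
$\cO_{X_t}(-1)$, because the normal bundle of $X_t$ in $X$ is trivial.
Therefore $c(Q)=c(\cN(-1))/(1-h)$, and
$$c_{n-1}(Q)=h^{n-1-k}\sum_{i=0}^k c_i(\cN(-1))\,h^{k-i}=h^{n-1-k}c_k(\cN).$$
By the self-intersection formula $c_k(\cN)=\beta h^k$. Hence
$c_{n-1}(Q)=\beta h^{n-1}=\beta^2$.
\end{proof}

We apply this to rational normal scrolls. Fix $k\geq 0$, $r=n-k\geq 1$ and
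positive integers $a_1,\dots,a_r$, and consider on $\pp1$ the bundle
$$\cE=\cO^{\oplus 2k}\oplus\cO(a_1)\oplus\dots\oplus\cO(a_r).$$
Let $W^*=H^0(\cE)$, so that
\begin{equation}\label{eq:N}
N-2n+1=\sum_{j=1}^r(a_j-1).
\end{equation}
In $\pp N$ we have a linear space $V$ of dimension $2k-1$ and parametrized
rational normal curves $C_j$ of degree $a_j$, whose spans, together with $V$,
are independent. For $t\in\pp1$ put
$$D_t=\la C_1(t),\dots,C_r(t)\ra,\qquad \Lambda_t=\la V,D_t\ra .$$
Then $Z=\bigcup_t D_t$ is a smooth rational normal scroll of dimension $r$,
and $S=\bigcup_t\Lambda_t$ is the cone over $Z$ with vertex $V$, of dimension
$n+k$. We denote by
$$P=\{(t,x)\in\pp1\times\pp N: x\in\Lambda_t\}$$
the projective bundle of $\cE$, and by $\varphi:P\to S$ the second projection.
It is an isomorphism over $S\setminus V$, and
$\varphi^{-1}(v)=\pp1\times\{v\}$ for $v\in V$.

The focal locus on $\Lambda_t$ is $V$, and the derived space is the
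$(2n-1)$-plane
$$L_t=\la V,\Ta_{C_1(t)}C_1,\dots,\Ta_{C_r(t)}C_r\ra .$$
We put $R=\bigcup_t L_t$.

\begin{lem}\label{lem:R}
Assume $N\geq 2n+1$. Then a general point of $R$ lies on only one $L_t$, the
variety $R$ has dimension $2n$ and degree $2(N-2n+1)$, and
$\Sec Z\not\subset R$.
\end{lem}

\begin{proof}
Write the vectors of $W$ as $(v,z_1,\dots,z_r)$, according to the splitting of
$\cE$. Such a vector lies in $\hat L_t$ if and only if each $z_j$ lies on the
tangent line to $C_j$ at $C_j(t)$. By \eqref{eq:N}, either some $a_j$ is at
least $3$, or $a_i=a_j=2$ for some $i\neq j$.

In the first case every subscheme of length $4$ of $C_j$ spans a $3$-space. So
distinct tangent lines of $C_j$ are disjoint, and a general point of a secant
line lies on no tangent line. In the second case we regard $z_i$ and $z_j$ as
binary quadratic forms; they lie on the tangent lines at $t$ if and only if
both vanish at $t$. For a general point of $L_t$ their only common root is $t$.
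For a general point of $\Sec Z$ they are two general members of a pencil
spanned by two squares, so they have no common root.

This proves the first and the last assertion, and $\dim R=2n$ follows. The
spaces $\hat L_t$ form the bundle
$\cO^{\oplus2k}\oplus\bigoplus_j\cO(1-a_j)^{\oplus 2}$, whose projectivization
maps birationally onto $R$. Hence $\deg R=2\sum_j(a_j-1)$.
\end{proof}

\begin{defn}\label{def:roth}
Let $1\leq k\leq n-1$ and $N\geq 2n+1$. We say that $X\subset\pp N$ is a
\emph{$k$-Roth variety} if there are a scroll $S=\bigcup_t\Lambda_t$ as above
and a morphism $f:X\to\pp1$ such that $X_t\subset\Lambda_t$ for all $t$.
Equivalently, $X$ is the isomorphic image under $\varphi$ of a subvariety of
$P$ of codimension $k$.
\end{defn}

The morphism $f$ is surjective, because $X$ is non-degenerate.

\begin{cor}\label{cor:tau}
Let $X$ be a $k$-Roth variety whose fibres $X_t$ have degree $\beta$. Then the
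projection from $V$ maps $X$ dominantly to $Z$, the variety $X$ is
non-defective, $\Tan X=R$, and
$$\tau(X)=\beta^2 .$$
\end{cor}

\begin{proof}
Proposition \ref{prop:foci} (i) and (iii) give $\Tan X=R$. A general point of
$R$ lies on a single $L_t$. It lies on no tangent space at a point of the
finitely many special fibres, since these spaces fill a set of dimension at
most $2n-1$. So $\tau(X)=\beta^2$.

Intersecting inside $\Lambda_t$, we see that $\dim (X_t\cap V)\geq k-1$ for all
$t$. These subsets of $V=\pp{2k-1}$ are pairwise disjoint, so each has
dimension exactly $k-1$. On the other hand, $X_t\cap\la V,z\ra$ has dimension
at least $k$ for every $z\in D_t$. Hence $X$ dominates $Z$, and $\Sec X$
dominates $\Sec Z$. As $R$ is a cone with vertex $V$ which does not contain
$\Sec Z$, we get $\Sec X\neq\Tan X$.
\end{proof}

The first paragraph of this proof applies also for $k=0$, when $X=S$ and
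$\beta=1$. Thus a smooth rational normal scroll with $N\geq 2n+1$ has
$\tau=1$.

\begin{lem}\label{lem:unique}
The general fibres $X_t$ of a $k$-Roth variety are determined by
$X\subset\pp N$. They do not depend on the choice of $k$, $S$ and $f$.
\end{lem}

\begin{proof}
A general surface section of $\Tan X=R$ is irreducible of degree at least $4$,
so it is not doubly ruled. Hence $\{L_t\}$ is the only one-parameter family of
$(2n-1)$-planes covering $\Tan X$. The intersection of all the $L_t$ is the
span $V^+$ of $V$ and of the lines $C_j$ with $a_j=1$. The focal locus of the
family $\{L_t\}$ on $L_t$ is $\Lambda_t^+=\la V^+,D_t\ra$. For $u\neq t$ we
have $X_u\cap\Lambda^+_t\subset\Lambda_u^+\cap\Lambda_t^+=V^+$. So a general
$X_t$ is the closure of $(X\cap\Lambda_t^+)\setminus V^+$.
\end{proof}

\begin{example}\label{ex:roth}\emph{Roth varieties.}
Let $H$ be the pull-back to $P$ of the hyperplane class, and $F$ the class of
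a fibre of $P\to\pp1$. A $1$-Roth variety $X$ comes from a divisor of class
$\beta H+eF$. This divisor cuts on $\pp1\times V$ a curve which is embedded by
$\varphi$ in the line $V$. Hence $e=1$ and $V\subset X$. So $X$ is a Roth
variety, of degree $\beta(N-n)+1$, as described in \cite{I}. For $n=2$,
Corollary \ref{cor:tau} is the formula for $\tau$ found in \cite{HR}.
\end{example}

\section{A bound on linear projections and uniqueness of $k$-Roth varieties}
\label{sec:centre}

In Definition \ref{def:roth} we required that the base of the cone be a
rational normal scroll and that its ruling induce a morphism on $X$. We now
show that both properties are forced by the dimension of the vertex.

\begin{thm}\label{thm:centre}
Let $X\subset\pp N$ be smooth and non-defective. Let $\pi$ be the projection
from a proper linear subspace $V\subset\pp N$, and assume that the closure $Z$
of $\pi(X\setminus V)$ has dimension $r=n-k$. Then:
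\begin{itemize}
\item[(i)] $\dim V\geq 2k-1$;
\item[(ii)] if $\dim V=2k-1$, with $1\leq k\leq n-1$, and $X$ is linearly
normal, then $Z$ is a smooth rational normal scroll, and $X$ is a $k$-Roth
variety in the cone over $Z$ with vertex $V$.
\end{itemize}
\end{thm}

\begin{proof}
We regard $Z$ as a subvariety of a linear space complementary to $V$. All the
cones below have vertex $V$.

(i) Since $\Sec X$ lies in the cone over $\Sec Z$, we have
$$2n+1\leq\dim V+1+\dim\Sec Z\leq\dim V+2r+2 .$$

(ii) Equality holds in the last display, so $\dim\Sec Z=2r+1$. By Terracini's
lemma, the tangent spaces to $Z$ at two general points are disjoint. Let $K$ be
the cone over $Z$. We note that
\begin{equation}\label{eq:cone}
\Ta_pX\subset K\qquad\text{for all } p\in X\cap V .
\end{equation}
Indeed $K$ contains the lines joining $p$ to the other points of $X$, and every
line through $p$ in $\Ta_pX$ is a limit of such lines.

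\smallskip
\emph{Step 1. There is a one-parameter family of $(r-1)$-planes in $Z$, exactly
one of which passes through a general point of $Z$.}

This is obvious for $r=1$, so let $r\geq 2$. Let $z\in Z$ be general, and let
$G$ be the closure of an irreducible component of the fibre of
$X\setminus V\to Z$ over $z$. It has dimension $k$ and lies in $\la V,z\ra$,
where $V$ is a hyperplane. So $G\cap V$ has an irreducible component $Y$ of
dimension $k-1$.

The space $M=\la V,\Ta_zZ\ra$ has dimension $2k+r<N$. It contains $\Ta_xX$ for
$x\in G\setminus V$, hence for all $x\in G$. By Theorem \ref{thm:zak},
$$\dim T(Y,X)=n+k-1=2k+r-1 .$$
By \eqref{eq:cone}, $T(Y,X)$ lies in $K\cap M$, which is the cone over
$Z\cap\Ta_zZ$. Therefore $Z\cap\Ta_zZ$ has an irreducible component of
dimension $r-1$.

Letting $z$ vary, we obtain an irreducible family $\cD$ of distinct
irreducible divisors of $Z$, whose general member lies in the tangent space at
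a general point of $Z$. Two general members of $\cD$ are disjoint. In
particular $e=\dim\cD\geq 1$, and the members cover a dense subset of $Z$.

Fix a general $D\in\cD$, and consider an irreducible component $I$ of
$$\{(y,D')\in D\times\cD : y\in D'\}$$
which dominates $D$. A general point of $D$ is general in $Z$, so
$\dim I=(r-1)+(e-1)$. The image of $I$ in $\cD$ is not dense, so the fibres of
$I\to\cD$ have dimension at least $r-1$. This forces $D'=D$ on $I$. Thus $e=1$,
and only one member passes through a general point of $Z$.

Suppose that $D$ is not linear. Then it spans any tangent space $\Ta_zZ$ in
which it lies. Hence the general tangent spaces of $Z$ form a family of
dimension at most one, and they sweep out a variety of dimension at most $r+1$.
The cone over this variety contains $\Tan X$, so $2n\leq 2k+r+1$. This
contradicts $r\geq 2$, and Step 1 is proved.

\smallskip
Let $C$ be the smooth projective curve parametrizing the $(r-1)$-planes $D_t$.
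Let $\cA$ be the bundle on $C$ with fibres $\hat D_t^*$, and put
$\Lambda_t=\la V,D_t\ra$. The projective bundle of $\cA$ maps birationally onto
$Z$. So $\pi$ induces a dominant rational map $f:X\dashrightarrow C$. It is
defined on an open set $X^\circ$ whose complement has codimension at least $2$,
and $x\in\Lambda_{f(x)}$ for all $x\in X^\circ$.

\smallskip
\emph{Step 2. The curve $C$ is rational.}

Otherwise $f$ is a morphism, because $X$ is smooth. Intersecting inside
$\Lambda_t$, we see that each fibre of $f$ meets $V$ in dimension at least
$k-1$. So $X\cap V$ has an irreducible component $B$ of dimension at least $k$
which maps onto $C$. Since $V=\pp{2k-1}$, Theorem \ref{thm:fh} shows that
$B\to C$ factors through every connected \'etale cover of $C$. Restricting to
a curve in $B$ which dominates $C$, we get a bound on the degrees of these
covers. This is impossible if $C$ has positive genus.

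\smallskip
\emph{Step 3. The variety $Z$ is a smooth rational normal scroll.}

The bundle $\cA$ is globally generated, so $\cA=\bigoplus_{j=1}^r\cO(a_j)$ with
$a_j\geq 0$. A trivial summand would give a point common to all the $D_t$,
whereas two general ones are disjoint. Hence $a_j\geq1$ for all $j$.

On $X^\circ$ the projection gives a map $\cO_X(-1)\to f^*\cA^*$, that is, a map
\begin{equation}\label{eq:map}
f^*\cA\longrightarrow\cO_X(1).
\end{equation}
It induces a linear map
$$H^0(\cA)\longrightarrow H^0(X^\circ,\cO_X(1))=H^0(X,\cO_X(1))=W^*,$$
where the last equality is linear normality. This map is injective, because $X$
dominates the projective bundle of $\cA$. Its image $U$ contains the linear
forms vanishing on $V$. The projection defined by $U$ has centre $V'\subset V$,
and it maps $X$ dominantly to the smooth rational normal scroll of $\cA$, of
dimension $r$. By (i), $\dim V'\geq 2k-1$. Hence $V'=V$, and $Z$ is this
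scroll.

\smallskip
\emph{Step 4. The map $f$ is a morphism.}

Write $f=(s_0:s_1)$, where $s_0,s_1$ are sections of a line bundle $\mathcal M$
with no common divisor of zeros. The components of \eqref{eq:map} extend to
sections $u_j\in H^0(X,\mathcal M^{-a_j}(1))$. The linear forms vanishing on
$V$ have a basis whose restriction to $X$ is
\begin{equation}\label{eq:basis}
s_0^{\,i}\,s_1^{\,a_j-i}\,u_j,\qquad 1\leq j\leq r,\quad 0\leq i\leq a_j .
\end{equation}
Let $m$ be the number of indices $j$ with $a_j=1$. Since $N\geq 2n+1$, formula
\eqref{eq:N} gives $m\leq r-1$.

Suppose that the locus $s_0=s_1=0$ is not empty, and let $Y$ be an irreducible
component of it. Then $\dim Y=n-2$, and $Y\subset V$ by \eqref{eq:basis}. The
forms \eqref{eq:basis} with $a_j\geq 2$ vanish to order at least two at every
point of $Y$, so they vanish on $T(Y,X)$. By Theorem \ref{thm:zak},
$$\dim T(Y,X)=2n-2=2k+2r-2 .$$
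By \eqref{eq:cone}, $T(Y,X)$ lies in the zero locus of these forms on $K$. If
$m=0$ this locus is $V$, and we get $2r-2\leq -1$, which is false. If $m\geq 1$
it is the cone over a scroll of dimension $m$, and we get
$2r-2\leq m\leq r-1$. Then $r=1$ and $m=0$, again a contradiction.

So $f$ is a morphism, and $X$ satisfies Definition \ref{def:roth} with $S=K$.
\end{proof}

\begin{rem}\label{rem:roth}
A non-defective linearly normal Roth variety lies in a cone with vertex a line
over a variety of dimension $n-1$. By (i) it dominates the base, and by (ii) it
is $1$-Roth. In view of Example \ref{ex:roth}, the two notions agree for such
varieties.
\end{rem}

The $k$-Roth varieties can also be recognized from their tangent variety.

\begin{thm}\label{thm:ruled}
Let $X\subset\pp N$ be smooth, linearly normal and non-defective, with
$\tau(X)\geq 2$. The following conditions are equivalent:
\begin{itemize}
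\item[(i)] $X$ is a $k$-Roth variety for some $k$;
\item[(ii)] for some $k$ with $1\leq k\leq n-1$, the projection of $X$ from
some $(2k-1)$-plane has general fibres of dimension $k$;
\item[(iii)] $\Tan X$ is the union of a family of $(2n-1)$-planes parametrized
by $\pp1$.
\end{itemize}
If they hold, then $\tau(X)$ is a square and $\deg\Tan X=2(N-2n+1)$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:R} and Corollary \ref{cor:tau}, (i) implies (ii), (iii) and
the last assertion. By Theorem \ref{thm:centre}, (ii) implies (i). It remains
to show that (iii) implies (ii).

Let $\Tan X=\bigcup_tL_t$. By L\"uroth's theorem we may assume that
$t\mapsto L_t$ is generically injective. The variety $\Tan X$ is not linear,
because it contains $X$ and $2n<N$.

We first check that a general point of $\Tan X$ lies on only one $L_t$.
Otherwise the pairwise intersections of the $L_t$ fill a set of dimension $2n$,
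so two general members meet in dimension $2n-2$. Then either all the members
contain a fixed $(2n-2)$-plane, and their intersections are too small, or they
all lie in a fixed $2n$-plane, and $\Tan X$ is linear. Thus $t$ is a rational
function on $\Tan X$.

Let $x\in X$ and $z\in\Ta_xX$ be general. If $x(u_1,\dots,u_n)\in W$ is a local
parametrization of $X$ and $z=\lambda_0x+\sum_i\lambda_i\partial_ix$, then the
tangent space to $\Tan X$ at $z$ is spanned by $x$, the $\partial_ix$ and the
$\sum_i\lambda_i\partial_i\partial_jx$. So it is constant along the line
$\la x,z\ra$. If $t$ were not constant on this line, this tangent space would
contain a general $L_t$, and $\Tan X$ would be linear. Hence $x\in L_{t(z)}$.
If $t(z)$ varied with $z\in\Ta_xX$, the general point $x$ of $X$ would lie on
all the $L_t$, and $X$ would be degenerate. We conclude that there is a
dominant rational map $f:X\dashrightarrow\pp1$ with $\Ta_xX\subset L_{f(x)}$.

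Let $\Lambda_t$ be the span of the general fibre of $f$. Differentiating local
sections of $f$, we see that the general points of this fibre are foci of the
family $\{L_t\}$. So $\Lambda_t$ lies in the focal locus on $L_t$, and
$\Lambda_t'\subset L_t$. As in Proposition \ref{prop:foci} (i), we have
$\Ta_xX\subset\Lambda'_{f(x)}$ for general $x$. Since $\dim\Tan X=2n$, it
follows that $\Lambda'_t=L_t$.

Let $\cE$ be the bundle on $\pp1$ with general fibre $\hat\Lambda^*_t$. As in
Step 3 above, we have maps
$$W^*\longrightarrow H^0(\cE)\longrightarrow H^0(X,\cO_X(1)).$$
Their composition is bijective, and the second one is injective because the
general fibre of $f$ spans $\Lambda_t$. Hence $W^*=H^0(\cE)$. Write
$\cE=\cO^{\oplus s}\oplus\bigoplus_{j=1}^r\cO(a_j)$, with $r\geq1$ and
$a_j\geq 1$. Then $X$ lies in the cone with vertex an $(s-1)$-plane $V$ over a
smooth rational normal scroll $Z$ of dimension $r$, and
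$$2n-1=\dim\Lambda'_t=s+2r-1 .$$
So $s=2k$, with $k=n-r$. If $k=0$, then $X=Z$ and $\tau(X)=1$, which is
excluded. Hence $k\geq1$, and $X$ dominates $Z$ by Theorem \ref{thm:centre}
(i). This proves (ii).
\end{proof}

\begin{rem}
It is proved in \cite{HR} that $\deg\Tan X\geq 2(N-\dim\Tan X+1)$ whenever
$\Tan X\neq\Sec X$. All the $k$-Roth varieties attain this bound.
\end{rem}

\section{Examples in every dimension and with arbitrarily high tangent degree}
\label{sec:examples}

We now show that $k$-Roth varieties exist for all $k$, and that new ones appear
at each step. For $k=1$ the construction is the one of \cite{I}.

\begin{thm}\label{thm:examples}
Let $1\leq k\leq n-1$ and $N\geq 2n+1$, and let $b_1,\dots,b_k\geq 2$ be
integers. There is a smooth, projectively normal, non-defective $k$-Roth
variety $X\subset\pp N$ of dimension $n$ with
$$\tau(X)=(b_1\cdots b_k)^2,$$
which is not $k'$-Roth for any $k'<k$.

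In particular, for all $n\geq3$ and $N\geq 2n+1$ there are smooth, linearly
normal, non-defective varieties of dimension $n$ in $\pp N$, with arbitrarily
high tangent degree, which are not Roth varieties.
\end{thm}

\begin{proof}
Let $r=n-k$, and choose positive integers $a_j$ satisfying \eqref{eq:N}, for
instance $(1,\dots,1,N-2n+2)$. Let $\cE$, $P$, $\varphi$, $V$, $H$ and $F$ be
as in \S\ref{sec:foci}. The divisors $b_iH+F$ are very ample on $P$. Let
$\tilde X\subset P$ be the zero locus of general sections
$$\sigma_i\in H^0(P,b_iH+F),\qquad i=1,\dots,k .$$
By Bertini's theorem, $\tilde X$ is smooth and irreducible of dimension $n$.

\smallskip
\emph{The map $\varphi$ embeds $\tilde X$.} It is enough to show that the
scheme-theoretic fibres of $\varphi|_{\tilde X}$ have length at most one. This
is clear outside $V$. The restriction of $\sigma_i$ to $\pp1\times V$ has the
form
$$t_0\,g_i+t_1\,h_i,$$
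where $t_0,t_1$ are coordinates on $\pp1$ and $g_i,h_i$ are forms of degree
$b_i$ on $V$. These $2k$ forms are general, because $\cO^{\oplus 2k}$ is a
direct summand of $\cE$. As $\dim V=2k-1$, they have no common zero. So for
every $v\in V$ the fibre over $v$ is defined in $\pp1$ by linear equations
which are not all zero. It is therefore empty or a reduced point. We put
$X=\varphi(\tilde X)$.

\smallskip
\emph{The variety $X$ is non-degenerate and projectively normal.} For
$l\geq 1$ and a non-empty subset $J\subset\{1,\dots,k\}$, put
$$d_J=l-\sum_{i\in J}b_i,\qquad \mathcal L_J=\cO_P(d_JH-|J|F).$$
The Koszul complex resolves $\mathcal I_{\tilde X}(lH)$ by sums of the
$\mathcal L_J$. Hence $H^q(\mathcal I_{\tilde X}(lH))=0$ as soon as
$H^{q+|J|-1}(\mathcal L_J)=0$ for all $J$.

The fibres of $P\to\pp1$ have dimension $n+k-1>k$. So, if $d_J<0$, then
$H^i(\mathcal L_J)=0$ for all $i\leq k$. If $d_J\geq0$, then
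$$H^{|J|}(\mathcal L_J)=
H^{|J|}\big(\pp1,\operatorname{Sym}^{d_J}\cE\otimes\cO(-|J|)\big)=0 ;$$
this is clear for $|J|\geq 2$, and for $|J|=1$ it holds because all the
summands have degree at least $-1$. Thus $H^1(\mathcal I_{\tilde X}(lH))=0$ for
all $l\geq 1$. Since
$\operatorname{Sym}^lH^0(\cE)\to H^0(\operatorname{Sym}^l\cE)=H^0(P,lH)$ is
surjective, $X$ is projectively normal. For $l=1$ all the $d_J$ are negative,
so $H^0(\mathcal I_{\tilde X}(H))=0$ and $X$ is non-degenerate.

\smallskip
\emph{Conclusion.} We have shown that $X$ is a $k$-Roth variety. Its general
fibre $X_t$ is a smooth complete intersection of type $(b_1,\dots,b_k)$ in
$\Lambda_t$. By Corollary \ref{cor:tau}, $X$ is non-defective and
$\tau(X)=(b_1\cdots b_k)^2$.

Since all $b_i\geq 2$, the fibre $X_t$ spans $\Lambda_t$, which has dimension
$n+k-1$. The fibres of a $k'$-Roth variety lie in linear spaces of dimension
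$n+k'-1$. By Lemma \ref{lem:unique}, $X$ is not $k'$-Roth for $k'<k$. If
$n\geq 3$ we can take $k\geq2$, and then $X$ is not a Roth variety, by Remark
\ref{rem:roth}.
\end{proof}

The varieties just constructed have degree
$$H^n\prod_{i=1}^k(b_iH+F)
=b_1\cdots b_k\Big(N-n-k+1+\sum_{i=1}^k\frac1{b_i}\Big).$$

\begin{example}\emph{A threefold in $\pp7$.}
Take $n=3$, $k=2$, $a_1=3$ and $b_1=b_2=2$. Then $S\subset\pp7$ is the cone
with vertex a $\pp3$ over a twisted cubic, and $X\subset S$ is a smooth
threefold of degree $16$, fibred over $\pp1$ in quartic del Pezzo surfaces. It
meets the vertex along the quartic surface $g_1h_2=g_2h_1$. Its secant variety
is $\pp7$. Its tangent variety is a quartic hypersurface, the cone over the
tangent surface of the twisted cubic, and $\tau(X)=16$.

Here the degree alone shows that $X$ is not a Roth variety: by Example
\ref{ex:roth}, a Roth threefold in $\pp7$ with $\tau=16$ has degree $17$.
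\end{example}

\begin{rem}\label{rem:open}
Theorem \ref{thm:examples} settles the question of \cite{HR}, but we have not
proved that $\tau(X)\geq 2$ implies the conditions of Theorem \ref{thm:ruled}.
By \cite{HR} this is true for smooth, linearly normal, non-defective surfaces.
We do not know whether it holds for $n\geq 3$.
\end{rem}

\end{document}
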